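\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{procedure}{Procedure}[section]

\begin{document}
\title{Spatial Extent Inference with the Semiparametric Bootstrap when Voxels Outnumber Subjects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Cluster size is a standard test statistic in brain imaging, and the semiparametric bootstrap joint (sPBJ) procedure calibrates it without a model for the spatial covariance.
The limit theorem behind the procedure has no rate, and it does not say whether the family-wise error rate (FWER) is controlled when the $V$ voxels outnumber the $n$ subjects.
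We give finite sample bounds for any fixed number of tested parameters.
For errors that are suitable Lipschitz functions of Gaussian noise, the statistical image and its bootstrap version are within $O\{\log(nV)/\sqrt n\}$ of a Gaussian image, whatever the covariance.
If the images contain spatially local noise, the excess FWER is at most $\sqrt{k/n}$ up to logarithmic factors, where $k$ is the critical cluster size.
For arbitrary covariance the same bound holds with $V$ in place of $k$.
The boundary at $n$ is sharp up to logarithms: with $O(n\log^7n)$ voxels the FWER can be arbitrarily close to one.
Lowering the bootstrap cluster forming threshold by a vanishing amount restores control for exponentially many voxels, and for this, voxelwise sub-Gaussian tails suffice.

\section{Introduction}

Group analyses of brain images fit a regression at every voxel and ask which regions are associated with a phenotype.
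Spatial extent inference (SEI) thresholds the image of test statistics at a cluster forming threshold (CFT), and compares the size of each connected cluster with the null distribution of the largest one \citep{friston}.
Random field approximations to that distribution can be badly calibrated \citep{eklund}, and permutation is not justified when subjects differ in their covariance.
For these reasons \citet{vandekar} introduced the sPBJ procedure, which combines sandwich standard errors with a Gaussian multiplier bootstrap.

Their Theorem 3.2 states that, for one tested parameter and under an equicontinuity condition, the image of Wald statistics converges to a diagonal Wishart process.
Tests of several parameters and other image features were later taken up by \citet{vandekar2}.
Such limit theorems hold the spatial structure fixed while the sample grows.
A typical study, however, has about $10^5$ voxels and at most a few hundred subjects.
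One would like to know that sPBJ controls the FWER in that regime, for every covariance function and every CFT.
As far as we know, this has been neither proved nor refuted.

The literature on high-dimensional approximation does not settle the question.
The theory begun by \citet{cck} now gives nearly $n^{-1/2}$ rates over rectangles for arbitrary covariance \citep{cckk,lopes}.
This covers the peak of the image, but not its clusters.
The event that some cluster has $k$ voxels is a union of exponentially many (in $k$) intersections, and the bounds of \citet{peccati} for such min-max statistics grow polynomially in the number of terms.
Yurinskii-type couplings \citep{cattaneo} apply to the whole image, but in general need $V$ to be a small power of $n$.

Here we show that the desired statement is false, identify where it breaks down, and repair it.
Theorem \ref{thm:joint} replaces the limit theorem by a finite sample bound that needs no equicontinuity and also covers the bootstrap.
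Theorem \ref{thm:fwer} bounds the excess FWER in terms of an effective dimension.
In the presence of local noise, this dimension is set by the critical cluster size rather than by the size of the brain.
Theorem \ref{thm:failure} shows that the procedure can fail once the effective dimension exceeds $n$ by a logarithmic factor.
Theorem \ref{thm:shift} shows that a small shift of the bootstrap CFT gives control with no condition on the covariance.

Several of the tools are borrowed.
The unconditional part of Theorem \ref{thm:joint} follows the Stein kernel approach of \citet{lnp} and \citet{fang}.
Our anti-concentration bound for cluster size adapts arguments of \citet{odonnell} and \citet{kane} for Boolean functions.
The proof of Theorem \ref{thm:shift} follows the smoothing scheme of \citet{cck}, with their soft maximum replaced by a function built from electrical networks and the half-plane property \citep{choe}.

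\section{Spatial extent inference}

Let $\B$ be a set of $V$ voxels with an adjacency relation of bounded degree, such as the 6- or 26-neighbor rule on a brain mask.
An image is a map $x:\B\to\R^{m_1}$.
We write $|\cdot|$ for the Euclidean norm and $\|x\|=\max_v|x(v)|$.
The clusters of $x$ at threshold $t>0$ are the connected components of $\{v:|x(v)|>t\}$.
When $m_1=1$ one may instead use \emph{signed} clusters, which are the components of $\{x>t\}$ and of $\{x<-t\}$.
Our results hold for both conventions unless we say otherwise.
Let $\C(x,t)$ be the number of voxels in the largest cluster, or zero if there is none. Then
\begin{equation}\label{eq:mono}
\|x-y\|\le\epsilon\quad\Longrightarrow\quad \C(x,t+\epsilon)\le\C(y,t).
\end{equation}

\begin{procedure}[SEI with a shifted threshold]\label{proc:sei}
Fix a CFT $z_0>0$, a level $\alpha\in(0,1)$ and a shift $s\in[0,z_0)$.
Form the clusters of the observed image at threshold $z_0$, and give a cluster of $k$ voxels the p-value
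\[
\hat p(k)=\P^*\{\C(\hat T^*,z_0-s)\ge k\}.
\]
Declare the cluster significant if $\hat p(k)<\alpha$.
\end{procedure}

Here $\hat T^*$ is the bootstrap image defined below, and $\P^*$ is probability given the data. We ignore Monte Carlo error.
The choice $s=0$ is the sPBJ procedure.
The FWER is the probability that some significant cluster lies entirely within the set of voxels where the null hypothesis holds.
The null hypothesis need not hold everywhere.

\section{Statistical theory for the bootstrap procedure}

\subsection{Overview}

We use the model
\[
Y_i(v)=X_i\zeta(v)+E_i(v),\qquad i=1,\dots,n,
\]
where $X_i\in\R^m$ is a row vector and the error images $E_i$ are independent with mean zero.
The parameter of interest $\beta(v)$ consists of the last $m_1$ entries of $\zeta(v)$, and the null hypothesis is $\beta(v)=0$.
The model is fitted by least squares with weights $S_i(v)^{-1}>0$, which need not be correct.
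Covariates and weights are treated as fixed.

Three assumptions are stated formally in Section \ref{sec:assumptions}.
Assumption (A1) bounds the leverages by $K/n$, and (A2) asks for sub-Gaussian errors at each voxel.
Neither restricts the dependence between voxels.
Assumption (A3) says that each subject's whitened score image is a $K/\sqrt n$-Lipschitz function of Gaussian noise.
It allows any spatial covariance, as well as heteroskedasticity and skewness.
Throughout, $L=\log(nV)$, and $C$ denotes constants that depend only on $m$, $K$ and $z_0$.

\subsection{The joint distribution of the sandwich statistic image}

At each voxel, orthonormalize in order the columns of the matrix with rows $S_i^{-1/2}X_i$.
Let $q_i\in\R^m$ be the $i$th row of the result, $q_{i1}$ its last $m_1$ entries, and $h_i=|q_i|^2$ the leverage.
The weighted errors and the $\mathrm{HC}_3$ residuals \citep{mackinnon} are
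\[
e_i=S_i^{-1/2}E_i,\qquad \hat e_i=(1-h_i)^{-1}\Big(e_i-q_i^T\sum_jq_je_j\Big).
\]
Put $\Omega=\sum_iq_{i1}q_{i1}^T\Var(e_i)$, and define
\[
\psi_i=\Omega^{-1/2}q_{i1}e_i,\qquad \hat\psi_i=\Omega^{-1/2}q_{i1}\hat e_i,\qquad \hat\Sigma=\sum_i\hat\psi_i\hat\psi_i^T,\qquad \hat T=\hat\Sigma^{-1/2}\sum_i\psi_i .
\]
All of these depend on $v$.
Wherever $\beta(v)=0$, $|\hat T(v)|^2$ is the observed sandwich Wald statistic, and for $m_1=1$, $\hat T(v)$ is its signed root.
The observed image in Procedure \ref{proc:sei} is this root statistic.

\begin{procedure}
Draw independent standard normal $\xi_1,\dots,\xi_n$, the same at all voxels, and set
$\hat T^*(v)=\hat\Sigma(v)^{-1/2}\sum_i\xi_i\hat\psi_i(v)$.
\end{procedure}

The unknown $\Omega$ cancels from $|\hat T^*|$, and from $\hat T^*$ itself when $m_1=1$.
In that case this is the sampling scheme of \citet{vandekar}.
Let $G$ be the centered Gaussian image with the covariance $\Sigma$ of $\sum_i\psi_i$.
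Then $|G(v)|^2$ is $\chi^2_{m_1}$, and for $m_1=1$ the image $|G|^2$ is diagonal Wishart.
For a set $A$ of images, let $A^\epsilon=\{x:\inf_{y\in A}\|x-y\|<\epsilon\}$.

\begin{theorem}\label{thm:joint}
Assume (A1)--(A3) and $L\le\sqrt n$, and put $\epsilon_n=CL/\sqrt n$.
For every Borel set $A$,
\begin{equation}\label{eq:joint}
\P(\hat T\in A)\le\P(G\in A^{\epsilon_n})+C/n,\qquad
\P(G\in A)\le\P(\hat T\in A^{\epsilon_n})+C/n .
\end{equation}
For each $A$, with probability at least $1-C/n$, both inequalities also hold with $\P^*(\hat T^*\in\cdot)$ in place of $\P(\hat T\in\cdot)$.
\end{theorem}

All proofs are in Section \ref{sec:proofs}.

\subsection{The unshifted procedure}

Theorem \ref{thm:joint} controls cluster sizes up to a change of $\epsilon_n$ in the threshold.
It remains to find how much such a change matters. Write
\[
\pi_k(t)=\P\{\C(G,t)\ge k\},\qquad k_\alpha=\min\{k:\pi_k(z_0)\le\alpha\},
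\]
and call $k_\alpha$ the critical cluster size.
We say that $D\ge1$ is an \emph{effective dimension at size $k$, with remainder $\rho$}, if one of the following holds.
\begin{itemize}
\item[(D1)] $G=G_1+G_2$ with independent centered Gaussian terms, the covariance of $G_1$ has rank at most $D$, and $\rho=\P(\|G_2\|>z_0/4)$.
\item[(D2)] $\Sigma\succeq\sigma^2I$, $D\ge kL^3/\sigma^2$ and $\rho=0$.
\item[(D3)] Clusters are signed, and $G=G_0+\sum_j\phi_j\gamma_j$ with finitely many standard normal $\gamma_j$, independent of each other and of $G_0$.
The fixed images $\phi_j\ge0$ satisfy $\sum_j\phi_j(v)\ge\sigma$ for all $v$.
Every connected set of at most $k$ voxels, together with its neighbors, meets the supports of at most $N$ of the $\phi_j$.
Finally, $D\ge NL^3/\sigma^2$ and $\rho=0$.
\end{itemize}

Condition (D1) always holds with $D=m_1V$ and $\rho=0$.
It also covers smooth images.
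Assign each voxel $v$ to one of $d$ reference voxels $v'$, and let $G_1$ be the conditional mean of $G$ given its reference values.
Anderson's inequality then gives (D1) with $D=m_1d$ and $\rho\le\P\{\max_v|G(v)-G(v')|>z_0/4\}$.

Conditions (D2) and (D3) describe local noise, before and after smoothing, and leave the rest of the covariance arbitrary.
For example, suppose that white noise averaged over cubes of any fixed width contributes a fraction $f$ of the variance of $G$.
Then (D3) holds with $N/\sigma^2\le Ck/f$.

\begin{theorem}\label{thm:fwer}
Assume (A1)--(A3) and $s=0$.
Let $D$ be an effective dimension at size $k$ with remainder $\rho$, and put
\[
\Delta=CL\sqrt{D/n}+\rho .
\]
Then $|\P\{\C(\hat T,z_0)\ge k\}-\pi_k(z_0)|\le\Delta$, and $|\hat p(k)-\pi_k(z_0)|\le\Delta$ with probability at least $1-\Delta$.
If $k=k_\alpha$, then $\mathrm{FWER}\le\alpha+3\Delta$.
\end{theorem}

With a fixed share of local noise, the excess FWER is thus $O(L^{5/2}\sqrt{k_\alpha/n})$.
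In this case $V$ may grow exponentially in a power of $n$, provided the critical clusters stay small.
With no condition on the covariance, $V\log^2n=o(n)$ suffices.
The next result shows that the requirement $D\ll n$ cannot be weakened by more than logarithmic factors under (D1) or (D3).

\begin{theorem}\label{thm:failure}
Fix $z_0>0$, $\alpha,\delta\in(0,1)$ and $a\ge0$, and let $\ell=\lceil\log n\rceil$.
There is a sequence of one-sample models ($m=m_1=1$, $X_i=S_i=1$, $\beta\equiv0$) with identically distributed subjects that has the following properties.
\begin{itemize}
\item[(i)] Assumptions (A1)--(A3) hold with a fixed $K$, and $\B\subset\mathbb Z^3$ has the 6-neighbor rule and $V\le2n\ell^7$.
\item[(ii)] $\Sigma$ has rank $n\ell$, and the decomposition in (D3) holds at every size with $N=n\ell$ and $\sigma=1$.
\item[(iii)] With shift $s=a/\sqrt n$, and in particular with $s=0$, $\liminf_n\mathrm{FWER}\ge1-\delta$ under either cluster convention.
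\end{itemize}
\end{theorem}

\subsection{The shifted procedure and general errors}

\begin{theorem}\label{thm:shift}
Let the spatial covariance be arbitrary.
\begin{itemize}
\item[(a)] Under (A1)--(A3), every shift with $CL/\sqrt n\le s<z_0$ gives $\mathrm{FWER}\le\alpha+C/n$.
\item[(b)] Under (A1) and (A2) alone, every shift $0<s\le z_0/2$ gives
\[
\mathrm{FWER}\le\alpha+Cs^{-2}(L^7/n)^{1/3}.
\]
\item[(c)] Under (A1) and (A2) alone, Theorem \ref{thm:fwer} holds with $\Delta=C(D^3L^7/n)^{1/9}+\rho$.
\end{itemize}
\end{theorem}

A vanishing shift therefore suffices when $\log V=o(n^{1/2})$ in (a), and when $\log V=o(n^{1/7})$ in (b).
By Theorem \ref{thm:failure}, the shift in (a) is optimal up to the factor $L$.
If the images $G$ are asymptotically equicontinuous on a bounded domain, then (D1) holds with $\rho\to0$ and $D$ growing arbitrarily slowly.
Part (c) then justifies the unshifted procedure at every CFT, on any grid with $\log V=o(n^{1/7})$.

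\section{Discussion}

The number of voxels alone does not decide whether sPBJ is reliable.
When local noise is present, the relevant comparison is between the sample size and the critical cluster size, which the bootstrap itself estimates.
This gives a reason to prefer a high CFT, since it makes the critical clusters smaller.
When clusters are large, their size can depend on the threshold so sharply that skewness, an effect of order $n^{-1/2}$, decides the test.
The shift guards against this at no extra computational cost.

The results have two main limitations.
First, the upper and lower bounds match only under (A3), and only up to logarithms.
Under (A1) and (A2) alone, we place the critical effective dimension between about $n^{1/3}$ and $n$, and the necessary shift between about $n^{-1/2}$ and $n^{-1/6}$.
Second, we work on finite grids with sub-Gaussian errors, whereas \citet{vandekar} allow a continuous domain and weaker moment conditions.
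We have not computed the constants, so the bounds do not prescribe a numerical shift for a given study.

\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{section}{0}\setcounter{equation}{0}

\section{Supplementary Materials}

\subsection{Notation}

Put $T=\sum_i\psi_i$ and $T^*=\sum_i\xi_i\psi_i$.
We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\bar\Phi$ and $\varphi$ for the standard normal tail and density.
Fix a smooth function $\chi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, with $-2\le\chi'\le0$.
The upper bounds are trivial for bounded $n$, so we take $n$ large.
Statistics that are undefined are set to zero.

We use standard concentration inequalities as in \citet{blm}, and two further facts.
First, for Lipschitz $f,g$ and independent standard Gaussian vectors $\gamma,\gamma'$,
\begin{equation}\label{eq:cov}
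\Cov\{f(\gamma),g(\gamma)\}=\int_0^1\E\{\nabla f(\gamma^t)\cdot\nabla g(\gamma)\}\,dt,\qquad \gamma^t=t\gamma+\sqrt{1-t^2}\,\gamma'
\end{equation}
\citep[see e.g.][]{chatterjee}.
Second, consider an i.i.d.\ sample from an absolutely continuous law with mean $0$, variance $1$ and finite third moment $\kappa$.
Its $t$ statistic $t_n$ satisfies, uniformly in $x$,
\begin{equation}\label{eq:hall}
\P(t_n\le-x)=\bar\Phi(x)+\frac{\kappa(2x^2+1)\varphi(x)}{6\sqrt n}+o(n^{-1/2})
\end{equation}
\citep{hall}.

\subsection{Assumptions for Theorems \ref{thm:joint}--\ref{thm:shift}}\label{sec:assumptions}

\begin{itemize}
\item[(A1)] The design has full column rank, $h_i(v)\le K/n$ for all $i,v$, and each voxel has at most $K$ neighbors.
\item[(A2)] The smallest eigenvalue $\nu(v)^2$ of $\Omega(v)$ is positive, and $\E\exp[e_i(v)^2/\{K\nu(v)\}^2]\le2$ for all $i,v$.
\item[(A3)] As a vector in $\R^{m_1V}$, $\psi_i$ has the law of $\Gamma F_i(\gamma_i)$.
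Here $\Gamma$ is a fixed matrix, $\gamma_i$ is a standard Gaussian vector of any finite dimension, and $F_i$ is $K/\sqrt n$-Lipschitz for the Euclidean norms.
Moreover $\E F_i(\gamma_i)=0$ and $\sum_i\Cov\{F_i(\gamma_i)\}=I$.
\end{itemize}

Under (A3), $\Sigma=\Gamma\Gamma^T$, so the rows of $\Gamma$ are unit vectors.
For Gaussian errors, (A3) says only that $\Cov(\psi_i)\preceq K^2\Sigma/n$: no subject dominates any spatial contrast.
Given (A1), it also holds for $e_i=\sum_j\phi_jg_{ij}(\gamma_{ij})$ with arbitrary images $\phi_j$ and weights that do not depend on $v$.
Here the independent sources $g_{ij}(\gamma_{ij})$ must be centered, with bounded Lipschitz constants and variances bounded below.

\subsection{Proofs of Theorems \ref{thm:joint}--\ref{thm:shift}}\label{sec:proofs}

\begin{lemma}\label{lem:student}
Assume (A1), (A2) and $L\le\sqrt n$.
With probability at least $1-C/n$,
\[
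\|\hat T-T\|\le CL/\sqrt n\quad\text{and}\quad \P^*(\|\hat T^*-T^*\|>CL/\sqrt n)\le C/n .
\]
\end{lemma}

\begin{proof}
Rescale each voxel so that $\nu(v)=1$.
The entries of $\psi_i(v)$ then have sub-Gaussian norm at most $C/\sqrt n$, and $\sum_j|q_j|^2=m$.
Apply the Hoeffding and Bernstein inequalities with a union bound.
With probability at least $1-C/n$, for all $i$ and $v$,
\[
|e_i|+\Big|\sum_jq_je_j\Big|\le C\sqrt L,\qquad \Big\|\sum_j\psi_j\psi_j^T-I\Big\|_{\mathrm{op}}\le C\sqrt{L/n}.
\]
On this event $|T|\le C\sqrt L$ and $|\hat e_i-e_i|\le C\sqrt{L/n}$.
Hence $\sum_i|\hat\psi_i-\psi_i|^2\le CL/n$, and so $\|\hat\Sigma^{-1/2}-I\|_{\mathrm{op}}\le C\sqrt{L/n}$.
This gives the first claim. For the second, write
\[
\hat T^*-T^*=(\hat\Sigma^{-1/2}-I)T^*+\hat\Sigma^{-1/2}\sum_i\xi_i(\hat\psi_i-\psi_i).
\]
Given the data, each entry is centered Gaussian with variance at most $CL/n$. A union bound finishes the proof.
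\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
By Lemma \ref{lem:student} it suffices to treat $T$ and $T^*$.
Either inequality in \eqref{eq:joint} follows from the other one applied to the complement of $A^{\epsilon_n}$.

\emph{Step 1: a Stein kernel.}
Let $W=\sum_i\xi_iF_i(\gamma_i)$, where the $\xi_i$ are either all equal to $1$ or independent standard normal.
Then $\Gamma W$ has the law of $T$, or the unconditional law of $T^*$.
With $DF_i$ the Jacobian, put
\[
\tau_i=\int_0^1DF_i(\gamma_i^t)DF_i(\gamma_i)^T\,dt,\qquad \tau=\sum_i\xi_i^2\tau_i .
\]
We have $\|\tau_i\|_{\mathrm{op}}\le K^2/n$.
By \eqref{eq:cov}, $\E\tau=I$, and for $f$ with bounded first and second derivatives,
\begin{equation}\label{eq:stein}
\E\{W\cdot\nabla f(W)\}=\E\sum_{j,l}\tau_{jl}\,\partial_j\partial_lf(W).
\end{equation}
Let $p=2L$ and let $a$ be a row of $\Gamma$.
The vector $(\tau-I)^Ta$ is the centered sum of independent vectors of length at most $K^2\xi_i^2/n$.
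Symmetrization and the Khintchine--Kahane inequality give
\[
\big\|\,|(\tau-I)^Ta|\,\big\|_p\le \frac{C\sqrt p}{n}\Big\|\Big(\sum_i\xi_i^4\Big)^{1/2}\Big\|_p\le \frac{C\sqrt p\,(\sqrt n+p)}{n}\le C\sqrt{p/n}.
\]
The middle step uses Gaussian concentration for the $1$-Lipschitz function $(\sum_i\xi_i^4)^{1/4}$.

Let $Z$ be an independent standard Gaussian vector and $R=(I-\tau)Z$.
Then $\|a\cdot R\|_p\le Cp/\sqrt n$ for each of the $m_1V$ rows $a$.
Since $(m_1V)^{1/p}\le C$, the $L^p$ norm of $\|\Gamma R\|$ is at most $\eta/e$ for some $\eta=CL/\sqrt n$. Consequently
\begin{equation}\label{eq:tail}
\E(\|\Gamma R\|-\eta)_+\le\eta^{1-p}\,\E\|\Gamma R\|^p\le\eta e^{-p}.
\end{equation}

\emph{Step 2: interpolation.}
Let $U_\theta=W\cos\theta+Z\sin\theta$ for $0\le\theta\le\pi/2$.
By \eqref{eq:stein} and Gaussian integration by parts in $Z$,
\[
\frac{d}{d\theta}\E f(U_\theta)=\cos\theta\;\E\{\nabla f(U_\theta)\cdot R\}.
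\]
Mollify $x\mapsto\inf_{y\in A}\|\Gamma x-y\|$ to get a smooth $g$ within $\eta$ of it.
This $g$ has bounded second derivatives and satisfies $|\nabla g(x)\cdot w|\le\|\Gamma w\|$.
Put $f_\theta=\chi(g/\eta-1-\sin\theta)$. By \eqref{eq:tail},
\[
\frac{d}{d\theta}\E f_\theta(U_\theta)=\frac{\cos\theta}{\eta}\,\E\big[\chi'(\cdot)\{\nabla g(U_\theta)\cdot R-\eta\}\big]\ge-2e^{-p}.
\]
Now $f_0(x)=1$ if $\Gamma x\in A$, and $f_{\pi/2}(x)=0$ if $\Gamma x\notin A^{4\eta}$.
Integrating over $\theta$ gives
\[
\P(\Gamma W\in A)\le\P(G\in A^{4\eta})+4/n.
\]
This proves \eqref{eq:joint} for $T$ and for the unconditional law of $T^*$.

\emph{Step 3: conditioning on the data.}
Write $T^*_\gamma$ for $T^*$ built from $\gamma=(\gamma_1,\dots,\gamma_n)$.
For fixed $\gamma$ and $\gamma'$, each entry of $T^*_\gamma-T^*_{\gamma'}$ is centered Gaussian with variance at most $K^2|\gamma-\gamma'|^2/n$.
Hence, if $|\gamma-\gamma'|\le3\sqrt{\log n}$ and $\epsilon=CL/\sqrt n$,
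\[
\P^*(T_\gamma^*\in A^\epsilon)\ge\P^*(T^*_{\gamma'}\in A)-1/n .
\]
The quantity $\P^*(T^*_{\gamma'}\in A)$ lies in $[0,1]$ and has mean $\P(T^*\in A)$.
So it is at least $\P(T^*\in A)-1/n$ on a set of $\gamma'$ of Gaussian measure at least $1/n$.
By Gaussian isoperimetry, the $3\sqrt{\log n}$-neighborhood of that set has measure at least $1-1/n$.
With that probability,
\[
\P^*(T^*\in A^\epsilon)\ge\P(T^*\in A)-2/n.
\]
Applying this to $A^{4\eta}$ and using Step 2 gives the second inequality of \eqref{eq:joint} for the conditional law.
The first follows by taking complements.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $\omega_j$ be finitely many independent random elements, and let $u_j=u_j(\omega_j)$ be centered with sub-exponential norm at most $b$.
Let $A_1,\dots,A_V$ be events, each decided by an algorithm that adaptively inspects at most $N\ge1$ of the $\omega_j$.
Suppose that $\E(1_Uu_j\mid\omega_l,\,l\ne j)\ge0$ for every $j$ and every union $U$ of these events. Then
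\[
\E\Big(1_{\bigcup_vA_v}\sum_ju_j\Big)\le CbL\sqrt N .
\]
\end{lemma}

\begin{proof}
Let $U_v=\bigcup_{w<v}A_w$, and let $Q_v$ be the set of indices inspected by the algorithm for $A_v$.
The event $A_v\cap\{j\notin Q_v\}$ does not depend on $\omega_j$.
The hypothesis therefore gives $\E(1_{A_v\setminus U_v}1_{j\notin Q_v}u_j)\le0$.
The events $A_v\setminus U_v$ partition the union, so
\[
\E\Big(1_{\bigcup_vA_v}\sum_ju_j\Big)\le\sum_v\E\Big(1_{A_v\setminus U_v}\sum_{j\in Q_v}u_j\Big)\le\E\max_v\Big|\sum_{j\in Q_v}u_j\Big| .
\]
Taken in the order of inspection, each inner sum is a martingale with at most $N$ steps.
Its moment generating function at $\lambda$ is at most $\exp(CNb^2\lambda^2)$ for $|\lambda|\le1/(Cb)$.
The expected maximum is thus at most $Cb(\sqrt{NL}+L)$.
\end{proof}

\begin{lemma}\label{lem:anti}
If $D$ is an effective dimension at size $k$ with remainder $\rho$, then for $0<\epsilon\le z_0/4$,
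\[
\pi_k(z_0-\epsilon)-\pi_k(z_0+\epsilon)\le C\epsilon\sqrt D+\rho .
\]
\end{lemma}

\begin{proof}
\emph{Case (D1).}
Put $\theta=4\epsilon/z_0$ and $G'=(1+\theta)G_1+G_2=G+\theta(G-G_2)$.
Suppose $\|G_2\|\le z_0/4$ and $|G(v)|>z_0-\epsilon$.
Then $|G'(v)|\ge|G(v)|+\theta z_0/2>z_0+\epsilon$, and the sign is preserved when $m_1=1$.
Hence
\[
\pi_k(z_0-\epsilon)\le\P\{\C(G',z_0+\epsilon)\ge k\}+\rho.
\]
The Kullback--Leibler divergence of $(1+\theta)G_1$ from $G_1$ is at most $D\theta^2$.
By Pinsker's inequality, $G'$ and $G$ are within $\theta\sqrt D$ in total variation.

\emph{Case (D2).}
Write $G(v)=G_0(v)+\sigma\gamma_v$ with independent standard Gaussian vectors $\gamma_v$, and condition on $G_0$.
Let $A_v$ be the event that $v$ lies in a cluster of at least $k$ voxels at threshold $t$.
It is decided by growing the cluster from $v$ and stopping at size $k$, which inspects at most $(K+1)k$ voxels.
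The score at $\theta=0$ of the law of $e^\theta G(v)$ is
\[
u_v=G_0(v)\cdot\gamma_v/\sigma+|\gamma_v|^2-m_1 .
\]
Its sub-exponential norm is at most $b=C(1+\|G_0\|/\sigma)$.
Scaling up the value at one voxel preserves every $A_w$, so the sign condition of Lemma \ref{lem:tree} holds.
Scaling up all voxels is the same as lowering the threshold, so
\[
-t\,\frac{d}{dt}\P\{\C(G,t)\ge k\mid G_0\}=\E\Big(1_{\bigcup_vA_v}\sum_vu_v\,\Big|\,G_0\Big)\le CbL\sqrt k .
\]
Integrate over $t\in[z_0-\epsilon,z_0+\epsilon]$ and use $\E b\le C\sqrt L/\sigma$.

\emph{Case (D3).}
Let $A^+(t)$ be the event that some positive cluster at threshold $t$ has at least $k$ voxels.
By the symmetry of $G$, it suffices to bound $\P\{A^+(z_0-\epsilon)\}-\P\{A^+(z_0+\epsilon)\}$.
Condition on $G_0$, and let $\P_\theta$ give every $\gamma_j$ mean $\theta$.
This raises $G$ by at least $\sigma\theta$ everywhere, so
\[
\P_0\{A^+(z_0-\epsilon)\}\le\P_{2\epsilon/\sigma}\{A^+(z_0+\epsilon)\}.
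\]
Apply Lemma \ref{lem:tree} under $\P_\theta$ with $u_j=\gamma_j-\theta$, where $A_v$ now refers to the positive cluster of $v$.
These events increase in each $\gamma_j$, and growing the cluster inspects at most $N$ of the $\gamma_j$.
Thus $\frac{d}{d\theta}\P_\theta\{A^+(z_0+\epsilon)\}\le CL\sqrt N$, and we integrate over $\theta\in[0,2\epsilon/\sigma]$.
\end{proof}

For $0<\epsilon\le z_0/4$, call the procedure \emph{$(\epsilon,\delta)$-accurate} if, for each $k\ge1$ and $t\in[z_0/2,z_0]$,
\begin{equation}\label{eq:acc}
\pi_k(t+\epsilon)-\delta\le\P\{\C(\hat T,t)\ge k\}\le\pi_k(t-\epsilon)+\delta,
\end{equation}
and the same bounds hold for $\P^*\{\C(\hat T^*,t)\ge k\}$ with probability at least $1-\delta$.

\begin{lemma}\label{lem:level}
Suppose the procedure is $(\epsilon,\delta)$-accurate.
Then every shift $s\ge2\epsilon$ gives $\mathrm{FWER}\le\alpha+3\delta$.
For $s=0$, the conclusions of Theorem \ref{thm:fwer} hold with $\Delta=\delta+C\epsilon\sqrt D+\rho$.
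\end{lemma}

\begin{proof}
An observed cluster inside the null set is a connected suprathreshold set for $\hat T$.
Its size is therefore at most $\C(\hat T,z_0)$.

Let $s\ge2\epsilon$. We may assume $\alpha+\delta<1$.
Let $k$ be least with $\pi_k(z_0-\epsilon)\le\alpha+\delta$.
With probability at least $1-\delta$,
\[
\hat p(k-1)\ge\pi_{k-1}(z_0-\epsilon)-\delta>\alpha,
\]
and then every significant cluster has at least $k$ voxels.
By \eqref{eq:acc}, $\P\{\C(\hat T,z_0)\ge k\}\le\alpha+2\delta$. This proves the first claim.

For $s=0$, the two approximations follow from \eqref{eq:acc} and Lemma \ref{lem:anti}.
For the FWER, repeat the argument above with the least $k$ such that $\pi_k(z_0)\le\alpha+\Delta$.
It uses only the sizes $k-1$ and $k\le k_\alpha$.
An effective dimension at size $k_\alpha$ is also one at every smaller size.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:fwer} and \ref{thm:shift}(a)]
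We may assume $L\le\sqrt n$ and $\epsilon_n\le z_0/4$, since otherwise the claims are trivial for large $C$.
By Theorem \ref{thm:joint} and \eqref{eq:mono}, the procedure is $(\epsilon_n,C/n)$-accurate.
Apply Lemma \ref{lem:level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
\emph{Construction.}
Let $r=n\ell$ and $H=\ell^6$.
For $j\le r$, let $\eta_{ij}=g(\gamma_{ij})$ be independent sources with mean $0$, variance $1$ and third moment $\kappa$.
Here $g$ is strictly increasing and Lipschitz, and $\kappa$ is chosen below.
Standardizing $x+a_1(x-a_2)_+$ for suitable $a_1,a_2$ makes $\kappa$ as large as we wish.

Bar $j$ is the column $\{(2j,0,h):0\le h<H\}$, and on it $E_i(v)=\eta_{ij}$.
For $j<l\le\min(j+\ell^2,r)$, join bars $j$ and $l$ by a link.
The link is the path with corners
\[
(2j,1,h),\quad (2j,\ell,h),\quad (2l,\ell,h),\quad (2l,1,h),\qquad h=2\{\ell^2(j\bmod2\ell^2)+l-j\}.
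\]
Links do not touch each other, and each touches only its own two bars.
A link has between $2\ell$ and $4\ell^2$ voxels.
Along it, $E_i(v)=(1-w)\eta_{ij}+w\eta_{il}$, where $w$ rises from $0$ to $1$ in equal steps.
Then $\psi_i(v)=n^{-1/2}a_v\cdot(\eta_{i1},\dots,\eta_{ir})$ for unit vectors $a_v$ with nonnegative entries.
Properties (i) and (ii) follow, and $L\le C\ell$.

For an image $x$ that is constant on bars, let $N(x,t)$ be the number of bars with $x<-t$.
Let $J(x,t)$ be the number of link voxels with $x<-t$, counting only links that touch at least one such bar.
Put $t_n=z_0-a/\sqrt n$.

\emph{The links contribute almost equally to both images.}
The variable $J(G,t)$ is a sum of at most $r\ell^2$ terms bounded by $4\ell^2$.
Each term is independent of all but $4\ell^2$ terms, so the variance is at most $Cr\ell^8$.
Each link voxel is counted according to three standard normal variables, so the mean is $Cr\ell^4$-Lipschitz in $t$.
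Put $\mu=\E J(G,z_0)$.
The analogue of \eqref{eq:mono} holds for $J$, so Theorem \ref{thm:joint} and Chebyshev's inequality apply.
With unconditional probability tending to one,
\begin{equation}\label{eq:links}
|J(\hat T,z_0)-\mu|+|J(\hat T^*,t_n)-\mu|+|J(-\hat T^*,t_n)-\mu|=O(r\ell^5/\sqrt n)=o(Hr/\sqrt n).
\end{equation}

\emph{The bootstrap image.}
Adjacent voxels have $|a_v-a_{v'}|\le C/\ell$, so $\max|G(v)-G(v')|\to0$ in probability, the maximum being over adjacent pairs.
By Theorem \ref{thm:joint}, with probability tending to one no cluster of $\hat T^*$ contains both signs. In that case
\[
\C(\hat T^*,t_n)\le\max\Big[4\ell^2,\ \max_\pm\{HN(\pm\hat T^*,t_n)+J(\pm\hat T^*,t_n)\}\Big].
\]
Given the data, the values of $\hat T^*$ on the bars are standard normal.
Their correlations $\hat\rho_{jl}$ are inner products of normalized residual vectors.
These vectors are independent, and each has exchangeable entries that sum to zero.
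Hence $\E\hat\rho_{jl}=0$ and $\E\hat\rho_{jl}^2=1/(n-1)$ for $j\ne l$.

By Mehler's formula, the conditional covariance of two exceedance indicators is at most $\varphi(t_n)^2\hat\rho_{jl}+\hat\rho_{jl}^2/4$.
The conditional mean of $N(\pm\hat T^*,t_n)/r$ is the constant $\bar\Phi(t_n)\le\bar\Phi(z_0)+a/\sqrt n$.
Its unconditional variance is therefore at most $1/n$.
Take $b^2=2/(\alpha\delta)$ and
\[
k=\mu+Hr\{\bar\Phi(z_0)+(a+b+1)/\sqrt n\}.
\]
Chebyshev's inequality and \eqref{eq:links} give $\E\hat p(k)\le2/b^2+o(1)$.
By Markov's inequality, $\P\{\hat p(k)\ge\alpha\}\le\delta+o(1)$.
The choice of $b$ does not depend on $\kappa$.

\emph{The observed image.}
On the bars, the values of $\hat T$ are independent $t$ statistics, up to a factor $1+O(1/n)$.
Choose $\kappa$ so that $\kappa(2z_0^2+1)\varphi(z_0)/6\ge a+b+3$.
Since $\sqrt r=o(r/\sqrt n)$, \eqref{eq:hall} shows that with probability tending to one
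\[
N(\hat T,z_0)\ge r\{\bar\Phi(z_0)+(a+b+2)/\sqrt n\}.
\]
Also with probability tending to one, any $\ell^2$ consecutive bars include one with $\hat T<-z_0$.

On a link, $\hat T<-z_0$ means $\sum_iE_i+z_0(\sum_i\hat e_i^2)^{1/2}<0$.
The left side is convex in $w$, so the condition holds on an interval.
This interval contains each end of the link at which the bar has $\hat T<-z_0$.
All the bars counted by $N$ and all the voxels counted by $J$ therefore lie in one cluster.
By \eqref{eq:links}, $\C(\hat T,z_0)\ge k$ with probability tending to one.
The largest cluster is thus significant with probability at least $1-\delta-o(1)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $k\ge1$, $t\in[z_0/4,2z_0]$ and $20z_0/n\le\epsilon\le z_0/4$.
There is a smooth function $f$ of the image such that
\[
1\{\C(x,t+\epsilon/4)\ge k\}\le f(x)\le1\{\C(x,t-\epsilon/4)\ge k\},
\]
and whose directional derivatives satisfy $|\partial_y^jf(x)|\le CL^{j-1}\epsilon^{-j}\|y\|^j$ for $j=2,3$.
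\end{lemma}

\begin{proof}
If no component of $\B$ has $k$ voxels, take $f=0$.
Otherwise, consider unsigned clusters first.
Choose a set $\Theta$ of at most $(Cn)^{m_1}$ unit vectors with $\max_{\theta\in\Theta}\theta\cdot y\ge(1-1/n)|y|$ for all $y\in\R^{m_1}$. Put
\[
c_v=\sum_{\theta\in\Theta}e^{\lambda\theta\cdot x(v)},\qquad
M(x)=\max_{U}\min_{v\in U}\max_{\theta\in\Theta}\theta\cdot x(v),
\]
where $U$ ranges over connected sets of $k$ voxels and $\lambda>0$ is chosen below.
Let $\mathbb H$ be the open right half-plane.
We construct a holomorphic map $F:\mathbb H^V\to\mathbb H$, real for positive arguments, such that $F(c)$ approximates $e^{\lambda M(x)}$.

Give each edge $vw$ the conductance $(c_v^{-1}+c_w^{-1})^{-1}$.
For $v\ne w$ in the same component of $\B$, let $g_{vw}$ be the effective conductance between them, and put $g_{vv}=c_v$.
Thus $g_{vw}=1/(\mathsf L^{-1})_{vv}$, where $\mathsf L$ is the Laplacian of the component with row and column $w$ removed.
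If all $c_v\in\mathbb H$, then $y^*\mathsf Ly\in\mathbb H$ for every $y\ne0$.
So $\mathsf L$ is invertible, and taking $y$ to be column $v$ of $\mathsf L^{-1}$ shows that $g_{vw}\in\mathbb H$.

For positive $c$, let $b_{vw}$ be the maximum, over paths from $v$ to $w$, of the smallest $c$ on the path. Then
\[
b_{vw}/(2V)\le g_{vw}\le V^2b_{vw}.
\]
The lower bound comes from keeping only an optimal path.
The upper bound holds because the edges with an endpoint of weight at most $b_{vw}$ separate $v$ from $w$.

Let $\mathsf e_k$ be the $k$th elementary symmetric polynomial in $d$ variables, where $k\le d\le V$.
The Gauss--Lucas theorem, applied to $\prod_j(z+y_j)$, shows that elementary symmetric polynomials do not vanish when all arguments lie in $\mathbb H$.
Since $\mathsf e_k(y,z)=\mathsf e_k(y)+z\,\mathsf e_{k-1}(y)$, the ratio $\mathsf e_k/\mathsf e_{k-1}$ has nonnegative real part on $\mathbb H^d$.
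By the open mapping theorem, it takes values in $\mathbb H$.

For positive $y$ with $k$th largest entry $y_{(k)}$,
\[
y_{(k)}/V\le\mathsf e_k(y)/\mathsf e_{k-1}(y)\le Vy_{(k)} .
\]
Indeed, every $k$-set contains an entry of rank at least $k$,and every $(k-1)$-set misses an entry of rank at most $k$.

Define $F(c)=\sum_v(\mathsf e_k/\mathsf e_{k-1})\{(g_{vw})_w\}$.
The sum is over voxels whose component has at least $k$ voxels, and $w$ ranges over that component.
The $k$th largest $b_{vw}$ exceeds a level exactly when the component of $v$ above that level has at least $k$ voxels.
Therefore $\Lambda(x)=\lambda^{-1}\log F(c)$ satisfies $|\Lambda-M|\le CL/\lambda$.
For signed clusters, add the two functions $F$ obtained from $\Theta=\{1\}$ and $\Theta=\{-1\}$, and let $M$ be the larger of the two corresponding maxima.

For real $x,y$ with $\|y\|\le1$, the function $z\mapsto\Lambda(x+zy)$ is holomorphic on the disc $|z|<\pi/(2\lambda)$.
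Its imaginary part is bounded there by $\pi/(2\lambda)$.
Cauchy's estimate in terms of the imaginary part gives $|\partial_y^j\Lambda|\le C\lambda^{j-1}$ for $j\le3$.
Choose $\lambda=CL/\epsilon$ so that $|\Lambda-M|\le\epsilon/10$, and put $f=\chi\{1+20(t-\Lambda)/\epsilon\}$.
The chain rule gives the derivative bounds.

If $\C(x,t+\epsilon/4)\ge k$, then $M>(1-1/n)(t+\epsilon/4)$.
As $t\le 2z_0$ and $\epsilon \ge 20z_0/n$, this gives $M>t+\epsilon/8$ and $\Lambda>t+\epsilon/40$.
If $\Lambda>t-\epsilon/20$, then $M>t-\epsilon/4$ and $\C(x,t-\epsilon/4)\ge k$.
Both inequalities of the lemma therefore hold once $t$ is replaced by $t-\epsilon/40$ in the definition of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}(b) and (c)]
Let $0<\epsilon\le z_0/4$ and $y=L^7/(n\epsilon^6)$.
We show that the procedure is $(\epsilon,Cy^{1/3})$-accurate.
We may assume that $y$ is below a small constant.
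Then Lemma \ref{lem:smooth} applies, and Lemma \ref{lem:student} holds with error at most $\epsilon/4$.

By (A1) and (A2), $\E\|\psi_i\|^j\le C(L/n)^{j/2}$ for $j\le4$.
The same bound holds for $\xi_i\psi_i$ and for a Gaussian image with the covariance of $\psi_i$.
These three images have the same first two moments.
Take $f$ from Lemma \ref{lem:smooth}.
Replacing the summands one at a time, and expanding $f$ to third order, gives
\[
|\E f(T)-\E f(G)|+|\E f(T^*)-\E f(G)|\le CL^2\epsilon^{-3}\,n(L/n)^{3/2}=Cy^{1/2}.
\]
Let $\Psi=\E^*f(T^*)$.
Since $\E\xi_i=0$, replacing $\psi_i$ by zero changes $\Psi$ by at most $CL\epsilon^{-2}\|\psi_i\|^2$.
The Efron--Stein inequality gives $\Var(\Psi)\le CL^4/(n\epsilon^4)\le Cy$.
Hence $|\Psi-\E f(G)|\le Cy^{1/3}$ with probability at least $1-Cy^{1/3}$.

Apply these bounds to the functions $f$ for the thresholds $t\pm\epsilon/2$.
Together with Lemma \ref{lem:student} and \eqref{eq:mono}, they give \eqref{eq:acc} and its bootstrap version.
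Part (b) now follows from Lemma \ref{lem:level} with $\epsilon=s/2$.
Part (c) follows with $\epsilon=(L^7/n)^{1/9}D^{-1/6}$, and it is trivial if this exceeds $z_0/4$.
\end{proof}

\end{document}
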